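\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title[Conservativity via least elements]{Conservativity for weak K\H{o}nig's lemma\\ via least elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, due to Freund and Uftring, that $\mathsf{WKL}_0$ is conservative over $\mathsf{RCA}_0$ for well-ordering principles. The required model is built in a single step, and one minimax argument shows that it inherits both $\Sigma^0_1$-induction and the well-foundedness of linear orders. Harrington's theorem is not assumed but comes out as a special case. The same construction yields conservativity for isolated existence, without the theorem of Simpson, Tanaka and Yamazaki on which this result was based.
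\end{abstract}

\maketitle

\section{Introduction}

In reverse mathematics, compactness arguments are represented by weak K\H{o}nig's lemma, which provides a path through each infinite binary tree (we refer to~\cite{simpson09} for background). Such a path need not be computable from the tree. Accordingly, the lemma is unprovable in the base theory $\mathsf{RCA}_0$, whose main axioms are $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction. Adding it gives the stronger theory $\mathsf{WKL}_0$. For several classes of statements, one can nevertheless turn any proof in $\mathsf{WKL}_0$ into a proof in $\mathsf{RCA}_0$. L.~Harrington showed this for $\Pi^1_1$-statements (see Section~IX.2 of~\cite{simpson09}). S.~Simpson, K.~Tanaka and T.~Yamazaki~\cite{sty} showed it for statements $\forall X\exists!Y\,\psi$ in which $\psi$ is arithmetical.

A.~Freund and P.~Uftring (Theorem~3.1 of~\cite{freund-uftring}) have extended Harrington's result to all statements
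\begin{equation}\label{eq:main}
\forall X\big(\text{``$X$ is a well-order''}\to\psi(X)\big)\quad\text{with}\quad\psi\in\Pi^1_1.
\end{equation}
These include the well-ordering principles, where $\psi(X)$ asserts that some order computed from $X$ is a well-order. Sections~\ref{sect:extension} and~\ref{sect:wo} below contain a simpler proof of their theorem. A version for fixed primitive recursive $X$ had been proved by A.~Kreuzer and K.~Yokoyama, who attribute it to folklore (Theorem~3.2 of~\cite{kreuzer-yokoyama}; see~\cite{lpy} for an analogue with $\Sigma^0_2$-collection).

The proofs in~\cite{freund-uftring} and~\cite{kreuzer-yokoyama} are both built on top of Harrington's construction. There one adds a generic path through a tree, verifies $\Sigma^0_1$-induction, closes under $\Delta^0_1$-definability, and iterates. Well-foundedness then calls for a further argument. Kreuzer and Yokoyama introduce dense sets that prevent Turing functionals from producing descending sequences. Freund and Uftring show that each new function is dominated by an old one, and they recover a descending sequence in the ground model from such a bound.

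Our simplification rests on two observations. First, induction and well-foundedness are instances of a single requirement on a linear order $X$:
\begin{equation}\label{eq:least}
\text{each non-empty $\Sigma^0_1$-definable subclass of $X$ has a least element.}
\end{equation}
For finite $X$, this yields $\Sigma^0_1$-induction. For general $X$, it excludes descending sequences. We secure~(\ref{eq:least}) for all well-orders of the ground model by one chain of inequalities (Lemma~\ref{lem:least}). Secondly, $\Delta^0_1$-comprehension and weak K\H{o}nig's lemma both reduce to $\Sigma^0_1$-separation, and separating sets can be adjoined like the witnesses in a Henkin construction. So there is no need to close under definability or to iterate. We also do without a recursively defined forcing relation, Turing functionals and domination.

Freund and Uftring prove a second conservativity result (Theorem~4.1 of~\cite{freund-uftring}), which concerns the quantifier
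\begin{equation*}
\exists^iY\,\psi(Y)\quad\Leftrightarrow\quad\exists Y\big(\psi(Y)\land\exists n\forall Z(Y[n]=Z[n]\land\psi(Z)\to Y=Z)\big)
\end{equation*}
of isolated existence. Here $Y[n]$ codes the first $n$ bits of $Y$. For general arithmetical~$\psi$, their argument invokes a much harder forcing theorem from~\cite{sty}. In Section~\ref{sect:isolated} we obtain the full result from our construction, by permuting the adjoined sets. That section is not needed for~(\ref{eq:main}).

Several ingredients come from earlier work. Our conditions describe non-empty $\Pi^0_1$-classes, as in the forcing of C.~Jockusch and R.~Soare~\cite{jockusch-soare} that underlies Harrington's proof. The closest precedents for Lemma~\ref{lem:least} are Harrington's treatment of induction and the density argument of~\cite{kreuzer-yokoyama}. As in~\cite{freund-uftring}, linearity is exploited by taking the maximum of finitely many candidates. The idea of imposing finitely many constraints on a sequence of sets, and of permuting its terms, is taken from Simpson's symmetric $\beta$-model~\cite{simpson-symmetric}, where the constraints are $\Sigma^1_1$. Models of $\mathsf{WKL}_0$ in which all definable sets are computable go back to unpublished work of H.~Friedman, which we have not seen. The constructions in~\cite{simpson-pi01,sty} use universal trees and computable homeomorphisms between $\Pi^0_1$-classes.

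\section{$\omega$-extensions that preserve well-orders}\label{sect:extension}

The aim of this section is to extend a given countable model $\mathcal M\vDash\mathsf{RCA}_0$ to a model of $\mathsf{WKL}_0$ in which no well-order of $\mathcal M$ becomes ill-founded. The new model will be an $\omega$-extension, i.\,e., we add sets but keep the first-order part $M$.

Formulas may contain number and set parameters from $\mathcal M$. We fix set variables $Z_i$ indexed by the standard numbers $i\in\omega$, and we write $\mathbf Z$ for the finitely many that are relevant in a given context. A $\Sigma^0_1$-formula ($\Pi^0_1$-formula) consists of a possibly empty block of unbounded existential (universal) number quantifiers, followed by a bounded formula. For $\varphi$ of either kind, let $\varphi^m$ be the bounded formula in which the quantifiers of this block are restricted to numbers~$\leq m$. A well-order is a linear order $X$ without a strictly descending $f:\mathbb N\to X$. We use two elementary facts.
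\begin{enumerate}[label=(\Alph*)]
\item For each bounded formula $\theta(\mathbf x,\mathbf Z)$ there is a term $t$ such that, for $\mathbf x\leq m$ and arbitrary $Z_i\subseteq M$, the truth value of $\theta$ depends only on $\mathbf x$ and the sets $Z_i\cap[0,t(m))$. This follows by induction over $\theta$, as terms are monotone. Within $\mathcal M$, a search for $\mathbf Z$ with $\theta(\mathbf x,\mathbf Z)$ thus reduces to a finite search through coded sets.
\item Provably in $\mathsf{RCA}_0$, each function $h:\mathbb N\to X$ into a well-order has a least value. Otherwise, put $n_0=0$ and search for the first $n_{j+1}$ such that $h(n_{j+1})<_Xh(n_j)$. This makes $j\mapsto h(n_j)$ strictly descending.
\end{enumerate}

\begin{definition}
A \emph{condition} is a finite set $p$ of $\Pi^0_1$-formulas, with no free variables other than the $Z_i$, such that
\begin{equation*}
\mathcal M\vDash\forall m\,\exists\mathbf Z\;p^m(\mathbf Z),\qquad\text{where }p^m=\textstyle\bigwedge_{\varphi\in p}\varphi^m.
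\end{equation*}
A set $D$ of conditions is \emph{dense} if each condition is contained in a member of $D$.
\end{definition}

Since $p^m$ implies $p^k$ for $k\leq m$, it is enough to solve $p^m$ for all large $m$.

Given a sequence $G=(G_i)_{i\in\omega}$ of subsets of $M$, let $\mathcal M[G]$ result from $\mathcal M$ by adding the sets $G_i$ and nothing else. We say that $G$ \emph{satisfies} a formula (or a set of formulas) if the latter holds in $\mathcal M[G]$ when each $Z_i$ is interpreted as $G_i$. A condition $p$ \emph{entails} a formula if every $G$ that satisfies $p$ satisfies this formula. We call $G$ \emph{regular} if $G_i\cap[0,b)$ lies in $\mathcal M$ for all $i\in\omega$ and $b\in M$.

\begin{lemma}\label{lem:exist}
Given a condition $p$ and countably many dense sets, there is a regular $G$ that satisfies $p$ and some member of each of these sets.
\end{lemma}
\begin{proof}
Say that a condition fixes $Z_i$ below $b\in M$ if it contains a formula
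\begin{equation}\label{eq:fix}
\forall x<b\,(x\in Z_i\leftrightarrow x\in A)\quad\text{with}\quad A\in\mathcal M.
\end{equation}
For each $i$ and $b$, such conditions are dense. Indeed, given a condition $q$, work in $\mathcal M$ and let $h(m)$ be the largest code of a set $Z_i\cap[0,b)$ with $q^m(\mathbf Z)$. The function $h$ exists by~(A). It is non-increasing and hence eventually constant, by~(B). If $A$ is coded by the final value, then $q$ remains a condition when we add~(\ref{eq:fix}).

As $M$ is countable, there is a chain of conditions $p=p_0\subseteq p_1\subseteq\ldots$ that meets these dense sets as well as the given ones. Any two formulas~(\ref{eq:fix}) from the chain are compatible, because they lie in a common condition. Together they determine a regular sequence $G$.

It remains to see that $G$ satisfies $p_j^m$ for all $j\in\omega$ and $m\in M$. By~(A), this formula depends only on the parts of its set variables below some $b$. Take $l\geq j$ such that $p_l$ fixes all these variables below $b$. A solution of $p_l^m$ in $\mathcal M$ is a solution of $p_j^m$ that agrees with $G$ on the relevant parts. So $G$ satisfies $p_j^m$ as well.
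\end{proof}

The next lemma supplies all sets that our model needs.

\begin{lemma}\label{lem:sep}
Let $\varphi(x,\mathbf Z)$ and $\psi(x,\mathbf Z)$ be $\Sigma^0_1$-formulas. Each condition $p$ is contained in one that entails the following instance of $\Sigma^0_1$-separation:
\begin{equation*}
\neg\exists x\,(\varphi\land\psi)\to\exists Y\forall x\big((\varphi\to x\in Y)\land(\psi\to x\notin Y)\big).
\end{equation*}
\end{lemma}
\begin{proof}
Pick a variable $Z_j$ that does not occur in $p$, $\varphi$ or $\psi$. Let $q$ consist of $p$ and
\begin{equation*}
\forall n\forall x\big((\varphi^n\land\neg\psi^n\to x\in Z_j)\land(\psi^n\land\neg\varphi^n\to x\notin Z_j)\big).
\end{equation*}
Since $\varphi^n$ and $\psi^n$ are monotone in $n$, the two premises cannot hold for the same $x$, not even with different values of $n$. In $\mathcal M$, any solution of $p^m$ thus becomes a solution of $q^m$ when we put $Z_j=\{x\,|\,\exists n\leq m\,(\varphi^n\land\neg\psi^n)\}$. Hence $q$ is a condition. If $G$ satisfies $q$ and $\neg\exists x\,(\varphi\land\psi)$, then $Y=G_j$ is a separating set.
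\end{proof}

We come to the central step, which takes care of both induction and well-foundedness. The symbol $\leq$ without subscript refers to the usual order on numbers.

\begin{lemma}\label{lem:least}
Let $X$ be a well-order in the sense of $\mathcal M$, and let $\varphi(x,\mathbf Z)$ be a $\Sigma^0_1$-formula. Each condition $p$ is contained in one that entails
\begin{equation*}
\text{``if $\varphi(x,\mathbf Z)$ holds for some $x\in X$, then there is a $\leq_X$-least such $x$''}.
\end{equation*}
\end{lemma}
\begin{proof}
We work in $\mathcal M$. Adding a top element $\infty$ to $X$ gives a well-order, in which we form
\begin{align*}
\mu_m(\mathbf Z)&=\min\nolimits_X\big(\{x\in X\,|\,x\leq m\land\varphi^m(x,\mathbf Z)\}\cup\{\infty\}\big),\\
h(m)&=\max\nolimits_X\{\mu_m(\mathbf Z)\,|\,p^m(\mathbf Z)\}.
\end{align*}
The last set is non-empty because $p$ is a condition. By~(A), it is finite and can be computed from $m$. So $h$ exists as a function, and (B) provides a least value $a=h(k)$. Given $m\geq k$, take a solution $\mathbf Z$ of $p^m$ at which the maximum $h(m)$ is attained. As $\mathbf Z$ also solves $p^k$, we get
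\begin{equation}\label{eq:minimax}
a\leq_X h(m)=\mu_m(\mathbf Z)\leq_X\mu_k(\mathbf Z)\leq_X h(k)=a.
\end{equation}
Put $A=\{x\in X\,|\,x<_Xa\}$ and write $\varphi=\exists\mathbf y\,\theta$ with bounded $\theta$. Let $q$ consist of $p$ and the formulas
\begin{equation*}
\forall x\forall\mathbf y\,\big(x\in A\to\neg\theta(x,\mathbf y,\mathbf Z)\big)\qquad\text{and}\qquad\varphi^k(a,\mathbf Z),
\end{equation*}
where the second one is omitted if $a=\infty$. The tuple $\mathbf Z$ from~(\ref{eq:minimax}) solves $q^m$. Indeed, $\mu_m(\mathbf Z)=a$ gives the first formula for $x,\mathbf y\leq m$, and $\mu_k(\mathbf Z)=a$ gives the second. Thus $q$ is a condition. For $a=\infty$, it says that $\varphi$ holds for no element of $X$. For $a\neq\infty$, it says that $a$ is the least element for which $\varphi$ holds.
\end{proof}

To finish, we recall the textbook fact that $\Sigma^0_1$-separation implies weak K\H{o}nig's lemma over $\mathsf{RCA}_0$ (Lemma~IV.4.4 of~\cite{simpson09}).

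\begin{theorem}\label{thm:extension}
Each countable $\mathcal M\vDash\mathsf{RCA}_0$ has an $\omega$-extension $\mathcal N\vDash\mathsf{WKL}_0$ such that all well-orders of $\mathcal M$ are well-orders in $\mathcal N$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:sep} and~\ref{lem:least} describe countably many dense sets. By Lemma~\ref{lem:exist}, some $G$ satisfies a member of each. We show that $\mathcal N=\mathcal M[G]$ is as required for any such $G$. Every set of $\mathcal N$ lies in $\mathcal M$ or is one of the $G_i$. Hence $\mathcal N$ validates $\Sigma^0_1$-separation as well as~(\ref{eq:least}) for each well-order $X$ of $\mathcal M$, in both cases with arbitrary parameters from $\mathcal N$.

The basic arithmetic axioms are inherited from $\mathcal M$. Separation for complementary formulas is $\Delta^0_1$-comprehension. For $\Sigma^0_1$-induction, assume that $\varphi(0)$ and $\forall x(\varphi(x)\to\varphi(x+1))$ hold in $\mathcal N$, and let $b\in M$. The reverse of the usual order on $\{0,\ldots,b\}$ is a well-order of $\mathcal M$. So~(\ref{eq:least}) yields a largest $x\leq b$ with $\varphi(x)$, which can only be $b$. We now have $\mathcal N\vDash\mathsf{RCA}_0$, and separation gives $\mathcal N\vDash\mathsf{WKL}_0$.

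Finally, a well-order of $\mathcal M$ is still linear in $\mathcal N$. It has no strictly descending sequence there, since the range of such a sequence would violate~(\ref{eq:least}).
\end{proof}

\section{Conservativity for well-ordering principles}\label{sect:wo}

We can now deduce the main result, which is Theorem~3.1 of~\cite{freund-uftring}.

\begin{theorem}[Freund and Uftring]\label{thm:main}
For any $\Pi^1_1$-formula $\psi$, the statement
\begin{equation*}
\forall X\big(\text{``$X$ is a well-order''}\to\psi(X)\big)
\end{equation*}
is provable in $\mathsf{RCA}_0$ whenever it is provable in $\mathsf{WKL}_0$.
\end{theorem}
\begin{proof}
Suppose that $\mathsf{RCA}_0$ does not prove the statement. By the completeness theorem, there is a countable $\mathcal M\vDash\mathsf{RCA}_0$ with a well-order $X$ such that $\mathcal M\vDash\neg\psi(X)$. In the model $\mathcal N\vDash\mathsf{WKL}_0$ from Theorem~\ref{thm:extension}, the order $X$ is still a well-order. The $\Sigma^1_1$-statement $\neg\psi(X)$ remains true as well, because $\omega$-extensions preserve its witnesses and their arithmetical properties. So the statement fails in $\mathcal N$.
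\end{proof}

Harrington's theorem is the case where $X$ does not occur in $\psi$. By preserving an order and its reverse at the same time, one also gets Corollary~3.2 of~\cite{freund-uftring}, on the ascending descending sequence principle. Linearity was used to form the minimum and maximum in Lemma~\ref{lem:least}. It cannot be omitted, as Theorem~\ref{thm:main} fails for well-partial-orders (see Theorem~3.3 of~\cite{freund-uftring}).

\section{Conservativity for isolated existence}\label{sect:isolated}

In this section, we use the symmetry of our conditions to reprove Theorem~4.1 of~\cite{freund-uftring}.

\begin{theorem}[Freund and Uftring]\label{thm:isolated}
Let $\varphi$ be $\Sigma^1_1$ and let $\psi$ be arithmetical. If $\forall X(\varphi(X)\to\exists^iY\,\psi(X,Y))$ is provable in $\mathsf{WKL}_0$, then it is provable in $\mathsf{RCA}_0$.
\end{theorem}

The theorem will follow from the next proposition. Apart from the preservation of well-orders, this proposition is also a consequence of Corollary~5.16 of~\cite{sty}, which we do not use. We rely instead on the fact that, in any topological space, each Borel set differs from some open set by a meagre set (Proposition~8.22 of~\cite{kechris}).

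\begin{proposition}\label{prop:definable}
In Theorem~\ref{thm:extension}, one can ensure in addition that $\mathcal M$ contains every set that is the unique solution in $\mathcal N$ of a second-order formula $\chi(Y)$ with parameters from $\mathcal M$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of regular sequences, and let $[p]$ consist of those that satisfy~$p$. Due to~(A), a finite set of $\Pi^0_1$-formulas that is satisfied by some $G\in\Omega$ is a condition. In view of $[p]\cap[q]=[p\cup q]$, the sets $[p]$ for conditions $p$ thus form the basis of a topology on $\Omega$. They are non-empty by Lemma~\ref{lem:exist}. It follows that an open set $U$ is dense precisely if the conditions $p$ with $[p]\subseteq U$ are dense. Hence Lemma~\ref{lem:exist} shows that no basic open set is meagre. We also see that the proof of Theorem~\ref{thm:extension} applies to comeagre many $G\in\Omega$.

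For a formula $\chi(Y)$ as in the proposition and $i\in\omega$, consider
\begin{equation*}
B=\{G\in\Omega\,|\,\text{$G_i$ is the unique solution of $\chi$ in $\mathcal M[G]$}\}.
\end{equation*}
There are countably many pairs $(\chi,i)$. So it suffices to show that the $G\in B$ with $G_i\notin\mathcal M$ form a meagre set.

The sequences that satisfy a given formula form a Borel set. Indeed, atomic formulas define open sets. Quantifiers amount to countable unions and intersections, since they range over $M$ or over the sets of $\mathcal M$ and the values of the $Z_j$. In particular, $B$ differs from an open set $U$ by a meagre set. The following claim will therefore complete the proof.

\begin{claim}
We have $G_i\in\mathcal M$ for all $G\in U$.
\end{claim}

Take a condition $p$ with $G\in[p]\subseteq U$. For $x\in M$, put
\begin{equation*}
p_x^+=p\cup\{x\in Z_i\}\qquad\text{and}\qquad p_x^-=p\cup\{x\notin Z_i\}.
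\end{equation*}
Assume for contradiction that both are conditions. Pick a permutation $\pi$ of $\omega$ such that the renaming $Z_j\mapsto Z_{\pi(j)}$ turns $p_x^-$ into a condition $q$ that shares no set variable with $p_x^+$. Then $p_x^+\cup q$ is a condition. The map $H\mapsto H'=(H_{\pi(j)})_{j\in\omega}$ is a homeomorphism of $\Omega$, as it permutes the basic open sets. Since $[p_x^+\cup q]$ is not meagre, it has an element $H$ such that neither $H$ nor $H'$ lies in $U\setminus B$. From $H\in[p_x^+]\subseteq U$ and $H'\in[p_x^-]\subseteq U$ we get $H,H'\in B$. But $\mathcal M[H]$ and $\mathcal M[H']$ are the same structure. So uniqueness yields $H_i=H'_i$, even though $x$ lies in the first set and not in the second.

Thus exactly one of $p_x^+$ and $p_x^-$ is a condition, namely the one that $G$ satisfies. In other words, we have
\begin{equation*}
x\in G_i\quad\Leftrightarrow\quad\text{$p_x^+$ is a condition}\quad\Leftrightarrow\quad\text{$p_x^-$ is not a condition}.
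\end{equation*}
By~(A), the middle statement is a $\Pi^0_1$-property of $x$ in $\mathcal M$, and the right one is a $\Sigma^0_1$-property. Now $\Delta^0_1$-comprehension in $\mathcal M$ gives $G_i\in\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Consider a countable $\mathcal M\vDash\mathsf{RCA}_0$ and an $X\in\mathcal M$ with $\mathcal M\vDash\varphi(X)$. Let $\mathcal N$ be as in Proposition~\ref{prop:definable}. The $\Sigma^1_1$-statement $\varphi(X)$ persists, so that $\mathcal N\vDash\exists^iY\,\psi(X,Y)$ holds by assumption. This provides a set $Y\in\mathcal N$ and a coded sequence $\sigma=Y[n]\in M$ with
\begin{equation*}
\mathcal N\vDash\forall Z\big(\psi(X,Z)\land Z[n]=\sigma\leftrightarrow Z=Y\big).
\end{equation*}
The parameters $X$, $n$ and $\sigma$ come from $\mathcal M$. By the proposition, we get $Y\in\mathcal M$. The displayed statement is $\Pi^1_1$ and hence true in $\mathcal M$, which shows $\mathcal M\vDash\exists^iY\,\psi(X,Y)$. We conclude by the completeness theorem.
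\end{proof}

Since one model serves for both theorems, they can be combined: the last proof goes through when ``$X$ is a well-order'' is added to the premise $\varphi(X)$.

\end{document}
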